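# The Exact 1/f Error Floor of Two-Qubit Gates under Spatiotemporally Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rectangular-pulse CZ and $\sqrt{\mathrm{iSWAP}}$ gates were recently found to tolerate correlated low-frequency noise better than SWAP. That comparison concerns three particular pulses, and it can reverse when the spatial correlations change. Here we determine the smallest leading-order infidelity that control can achieve for every two-qubit gate under $1/f$ noise. For relative exchange fluctuations with spectrum $\kappa/|\omega|$ and a gate with Cartan coordinates $c_1\ge c_2\ge|c_3|$, it is exactly $\frac{2\kappa}{5}\max(2c_1,\,c_1+c_2+|c_3|)$. The optimization covers all exchange pulses, single-qubit controls and durations. The result does not depend on the strength of the $1/f$ qubit-frequency noise or on its correlation coefficients. The floors of $\sqrt{\mathrm{iSWAP}}$, CZ and SWAP are in the ratio $1:2:3$. Up to local gates, SWAP is the unique worst two-qubit gate and $\sqrt{\mathrm{iSWAP}}$ is the unique best perfect entangler. The lower bound holds for any number of qubits and has an explicit form at finite infrared cutoff.

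*Introduction*—Charge noise with a $1/f$ spectrum is a leading source of error in semiconductor spin qubits [1]. It modulates both the exchange coupling and the qubit frequencies, and these modulations are correlated [2]. A gate designer therefore needs to know how much of the resulting error belongs to the gate itself and how much to the pulse chosen for it.

Tang *et al.* [3] recently compared three exchange gates using filter functions [4]. For rectangular pulses and fully correlated noise of equal amplitude, they found CZ and $\sqrt{\mathrm{iSWAP}}$ more resilient than SWAP. They also noted that anticorrelated frequency noise can reverse the order of CZ and SWAP. Their pulses can be improved, since composite sequences cancel static coupling errors [5–8] and filter slow fluctuations [9]. Leading-order errors can even be cancelled at any finite set of frequencies [10]. Provably optimal pulses are known for single-axis control [11], and general bounds relate robustness to duration [12]. To our knowledge, none of these results gives the optimum over all controls for a $1/f$ continuum.

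In this Letter we find that optimum. The $1/f$ infidelity is the Dirichlet energy of a surface spanning the error curve of the protocol, and the gate is the holonomy around the same curve. Comparing the two gives a lower bound for any multiqubit gate. For two spins we construct protocols that approach the bound for every target. The hierarchy of Ref. [3] thereby becomes an exact ordering of all two-qubit gates, independent of their implementation.

*Model*—We consider $N$ qubits, with $d=2^N$ and $\hbar=1$, evolving for a time $\tau$ under

$$
H(t)=H_{\rm loc}(t)+\sum_{\alpha\in\mathcal E}\hat A_\alpha(t)+\sum_\alpha B_\alpha(t)\hat A_\alpha(t). \tag{1}
$$

The term $H_{\rm loc}$ is an arbitrary sum of single-qubit operators, and instantaneous single-qubit gates are allowed. For an entangling channel $\alpha\in\mathcal E$, $\hat A_\alpha$ is an interaction and $B_\alpha$ is its relative fluctuation. For every other channel, $\hat A_\alpha$ is a sum of single-qubit operators. All operators are traceless, Hermitian, bounded and piecewise continuous in time. A *protocol* for a gate is any choice of controls whose noiseless propagator $U(t)$ ends exactly at that gate, up to a phase.

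The noise is classical, centered and stationary, with two-sided spectra

$$
S_{\alpha\beta}(\omega)=C_{\alpha\beta}S_0(\omega),\qquad S_0(\omega)=\frac1{\max(|\omega|,\omega_{\rm ir})}. \tag{2}
$$

The spatial correlation matrix $C$ is real and positive semidefinite, and otherwise arbitrary. Pure $1/f$ noise is the case $\omega_{\rm ir}=0$.

As in Ref. [3], we work to second order in the noise. Put $G_\alpha=U^\dagger\hat A_\alpha U$ and $\tilde G_\alpha(\omega)=\int_0^\tau dt\,e^{i\omega t}G_\alpha(t)$. The average gate infidelity is [3,4]

$$
\overline{\mathcal I}=\frac1{d+1}\sum_{\alpha\beta}\int\frac{d\omega}{2\pi}\,S_{\alpha\beta}(\omega)\,\mathrm{Tr}\big[\tilde G_\alpha^\dagger\tilde G_\beta\big]. \tag{3}
$$

We write $\|\cdot\|$ for the Hilbert–Schmidt norm and $\|\cdot\|_1$ for the trace norm.

*General bound on quantum gate fidelity*—Let $\mathrm{dist}(V,V')$ be the least length $\int\|\dot V\|_1dt$ of a path from $V$ to $V'$ in $\mathrm{SU}(d)$. Let $\ell(U)$ be the distance from $U$ to the subgroup of local gates, global phases included. Multiplying $U$ by local gates does not change $\ell(U)$.

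Assume that the entangling block $C_{\mathcal E}$ of $C$ is invertible, and let $1/\kappa$ be the sum of the entries of $C_{\mathcal E}^{-1}$. With a single entangling channel $J$, this gives $\kappa=C_{JJ}$.

**Theorem 1.** *Every protocol for $U$ with $\Lambda=\ln[1/(\omega_{\rm ir}\tau)]>0$ satisfies*

$$
\overline{\mathcal I}\ \ge\ \frac{\kappa\,\ell(U)}{d+1}\cdot\frac{\ell(U)\Lambda}{\ell(U)\Lambda+\pi d}. \tag{4}
$$

*For pure $1/f$ noise, every protocol satisfies $\overline{\mathcal I}\ge\kappa\,\ell(U)/(d+1)$.*

The proof is in Secs. I and II of the Supplementary Material (SM). It first reduces all channels to a single operator $G(t)$, with

$$
\overline{\mathcal I}\ge\frac{\kappa\,W[G]}{d+1},\qquad W[G]=\int\frac{d\omega}{2\pi}\,S_0(\omega)\,\|\tilde G(\omega)\|^2 . \tag{5}
$$

The integral $R(t)=\int^tG\,dt'$ is an error curve of the kind used in geometric pulse design [13]. For pure $1/f$ noise, $W$ is finite only if this curve closes. It then equals the Dirichlet energy of the harmonic extension $R(t,y)$ to the upper half-plane, which is Douglas's functional from the theory of minimal surfaces [14].

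The ordered exponential of $-i\,dR$ around the curve reproduces $U$ up to a local gate. A holonomy is bounded by the curvature it encloses [15], so

$$
\ell(U)\le\iint\big\|[\partial_tR,\partial_yR]\big\|_1\,dt\,dy\le\iint\big(\|\partial_tR\|^2+\|\partial_yR\|^2\big)\,dt\,dy=W .
$$

Thus a control can move filter weight away from zero frequency, but it cannot make the $1/|\omega|$ moment of the filter smaller than $\ell(U)$.

Equation (4) remains valid if any independent noise is added. It also covers the regularized spectrum of Ref. [3], because $|\omega|^{\eta-1}\ge\omega_{\rm ir}^\eta S_0(\omega)$ for $0<\eta<1$. If the spectrum is cut off above $\omega_{\rm uv}$, Parseval's identity shows that $W$ drops by at most $\int\|G\|^2dt/\omega_{\rm uv}$.

*Spin qubit gates under correlated $1/f$ noise*—We now take the interaction and noise channels of Ref. [3]:

$$
\hat A_J=\frac{J(t)}4\,\vec\sigma_1\cdot\mathcal R_y(-\theta)\vec\sigma_2,\qquad \hat A_1=\sigma_1^z,\qquad\hat A_2=\sigma_2^z .
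$$

Here $J(t)\ge0$, and $\mathcal R_y(-\theta)$ is a fixed spin–orbit rotation. The exchange fluctuation is $\delta J=JB_J$, which for a rectangular pulse is the additive noise of Ref. [3]. Every two-qubit gate is locally equivalent to $\exp(-i\sum_kc_k\sigma_1^k\sigma_2^k)$ with $\pi/4\ge c_1\ge c_2\ge|c_3|$ [16].

**Theorem 2.** *For pure $1/f$ noise, every $C$, every $\theta$ and every two-qubit gate $U$,*

$$
\inf_{\rm protocols}\overline{\mathcal I}=\frac{\kappa\,\ell(U)}5=\frac{2\kappa}5\max\big(2c_1,\ c_1+c_2+|c_3|\big),\qquad\kappa=C_{JJ}. \tag{6}
$$

*The infimum is unchanged if $J(t)$ may only be switched between $0$ and one fixed value $J>0$.*

The lower bound combines Theorem 1 with the evaluation of $\ell$ in SM Sec. III. Matching protocols are constructed in SM Secs. IV and V. The same function of the $c_k$ is known in a different role, as the minimum gate time under an XY coupling [17].

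| Gate | $(c_1,c_2,c_3)$ | Floor, Eq. (6) | Rectangular pulse divided by floor |
|---|---|---|---|
| $\sqrt{\mathrm{iSWAP}}$ | $(\pi/8,\pi/8,0)$ | $\pi\kappa/10$ | $\Lambda/4$ |
| CZ | $(\pi/4,0,0)$ | $\pi\kappa/5$ | $\Lambda/4$ |
| SWAP | $(\pi/4,\pi/4,\pi/4)$ | $3\pi\kappa/10$ | $\Lambda/2$ |

The last column counts exchange noise only, to leading order in large $\Lambda$. It follows from the zero-frequency weights $2$, $4$ and $12$ of Ref. [3] at $J\tau=\pi$. Each unit of weight contributes $\pi\Lambda/16$ to $W$.

Equation (6) has three consequences.

1. **SWAP is the unique worst gate.** The maximum $\ell=3\pi/2$ requires $c_1=c_2=|c_3|=\pi/4$, which is the local equivalence class of SWAP.
2. **$\sqrt{\mathrm{iSWAP}}$ is the unique best perfect entangler.** Perfect entanglers obey $c_1+c_2\ge\pi/4$ and $c_2+|c_3|\le\pi/4$ [16], so $\pi/2\le\ell\le\pi$. The lower value requires $c_1=c_2=\pi/8$ and $c_3=0$. CZ has the upper value.
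3. **Spatial correlations cannot reorder the optimized gates.** Only $C_{JJ}$ enters. Even frequency noise that is perfectly correlated with the exchange noise cannot lower the floor.

These conclusions persist with a small infrared cutoff. For each $\delta>0$, Theorem 2 supplies a protocol of finite duration $\tau_\delta$ with $\overline{\mathcal I}\le\kappa(\ell+\delta)/5$, and a cutoff only lowers its error. For $\omega_{\rm ir}\tau_\delta<1$, the optimum over durations $\tau\le\tau_\delta$ therefore obeys

$$
\frac{\kappa\ell}{5}\,\frac{\ell\Lambda}{\ell\Lambda+4\pi}\ \le\ \inf\overline{\mathcal I}\ \le\ \frac{\kappa(\ell+\delta)}5,\qquad\Lambda=\ln\frac1{\omega_{\rm ir}\tau_\delta}.
$$

*Pulse timing and near-optimal gates*—The protocols that approach Eq. (6) are long and span many time scales, so their role is to establish the constant. A simpler sequence comes close. The three-pulse SCROFULOUS sequence [5,6], recently proposed for hole-spin CZ gates [8], has a triangular error curve. Played back to back at constant amplitude, it gives an exchange error of $2.37$ times the floor.

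The proof of Theorem 1 suggests a better timing: the triangle should be traversed according to its conformal map. With the same three rotations, the error then approaches $1.255$ times the floor. This factor applies to all three gates in the table (SM Sec. VI).

*Conclusion and outlook*—We have found the exact $1/f$ error floor of every two-qubit exchange gate. It turns a measured noise amplitude into a benchmark that no pulse optimization within the model can beat.

The result is of leading order in the noise and assumes real, frequency-independent correlation coefficients. Attaining it requires ideal single-qubit control, whereas the lower bound also allows amplitude noise on the single-qubit drives. We do not claim that Theorem 1 is sharp for $N>2$, and we have not determined the optimum at fixed duration or for Lorentzian noise.

---

# Supplementary Material

## I. Reduction of correlated noise to a single channel

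The interaction-picture propagator is $e^{-iE}$, where $E=\sum_\alpha\int B_\alpha G_\alpha\,dt+O(B^2)$ is traceless and Hermitian. Its average fidelity is $(d+|\mathrm{Tr}\,e^{-iE}|^2)/[d(d+1)]$. To second order this gives $\overline{\mathcal I}=\langle\mathrm{Tr}E^2\rangle/(d+1)$, which is Eq. (3).

Let $x$ equal $C_{\mathcal E}^{-1}(1,\dots,1)^T$ on the entangling channels and zero elsewhere, and put $g=Cx$. Then $g_\alpha=1$ for $\alpha\in\mathcal E$, and $x^TCx=1/\kappa$. The Cauchy–Schwarz inequality $(z^TCx)^2\le(z^TCz)(x^TCx)$ gives $C\succeq\kappa\,gg^T$. The Gram matrix $\mathrm{Tr}[\tilde G_\alpha^\dagger\tilde G_\beta]$ is positive semidefinite, so Eq. (5) holds with

$$
G=\sum_\alpha g_\alpha G_\alpha=U^\dagger\Big(\sum_{\alpha\in\mathcal E}\hat A_\alpha+H_g\Big)U,\qquad H_g=\sum_{\alpha\notin\mathcal E}g_\alpha\hat A_\alpha .
$$

Let $V$ solve $\dot V=-iVG$ with $V(0)=1$. Writing $V=kU$ gives $\dot k=ik(H_{\rm loc}-H_g)$. An instantaneous local gate in $U$ multiplies $k$ by its inverse. Since $H_{\rm loc}$ and $H_g$ are local, $k$ is always a local gate. Hence

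$$
\ell\big(V(\tau)\big)=\ell\big(U(\tau)\big). \tag{S1}
$$

This identity is the reason that correlated local noise cannot lower the bound.

## II. Derivation of the general bound

### A. Holonomy and Dirichlet energy

The distance $\mathrm{dist}$ is invariant under left and right multiplication. If $\dot V=-iVG$ and $\dot V'=-iV'G'$ both start at $1$, then the path $VV'^\dagger$ has speed $\|G-G'\|_1$. Therefore

$$
\mathrm{dist}(V,V')\le\int\|G-G'\|_1\,dt. \tag{S2}
$$

Let $R(t,y)$ be a smooth traceless Hermitian function on a closed half-disc. The holonomy along a path is the solution of $dV=-iV\,dR$ starting at $1$. We need the following trace-norm version of the known holonomy–curvature estimate [15].

**Lemma 1.** *The holonomies along the diameter and along the arc, both traversed from left to right, satisfy*

$$
\mathrm{dist}(V_{\rm diam},V_{\rm arc})\le\iint\big(\|\partial_tR\|^2+\|\partial_yR\|^2\big)\,dt\,dy .
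$$

*Proof.* For radius $\rho$, sweep the half-disc with the paths $(-\rho\cos\pi u,\ \mu\rho\sin\pi u)$, where $u,\mu\in[0,1]$. Let $\partial_uV=-iV\partial_uR$ with $V(\mu,0)=1$, and put $P=iV^\dagger\partial_\mu V$. Equality of mixed derivatives gives $\partial_uP-\partial_\mu\partial_uR=i[\partial_uR,P]$. Hence

$$
\partial_u\big[V(P-\partial_\mu R)V^\dagger\big]=iV[\partial_uR,\partial_\mu R]V^\dagger .
$$

We have $P=0$ at $u=0$, and $\partial_\mu R=0$ at both $u=0$ and $u=1$. Integration over $u$ therefore gives

$$
\|\partial_\mu V(\mu,1)\|_1\le\int_0^1\big\|[\partial_uR,\partial_\mu R]\big\|_1\,du .
$$

Now integrate over $\mu$. The commutator transforms with the Jacobian, and the sweep covers the half-disc once, so the distance is at most $\iint\|[\partial_tR,\partial_yR]\|_1dt\,dy$. Hölder's inequality $\|[X,Y]\|_1\le2\|X\|\|Y\|\le\|X\|^2+\|Y\|^2$ completes the proof. ∎

### B. Proof of Theorem 1

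Shift time so that $G$ is supported in $[-\tau/2,\tau/2]$, and write $\ell=\ell(U)$. We may assume $\ell>0$. Let $R(t,y)$ be the Poisson extension of the bounded function $\int_{-\infty}^tG\,dt'$. At height $y$, the Fourier transforms of $\partial_tR$ and $\partial_yR$ both have norm $e^{-|\omega|y}\|\tilde G(\omega)\|$.

Fix $y_0>0$ and put $\rho_*=1/(2\omega_{\rm ir})$. Let $D(\rho)$ be the Dirichlet energy of $R$ on the upper half-disc with center $(0,y_0)$ and radius $\rho$. For $\rho=\rho_*$ this half-disc lies in the strip $y_0\le y\le y_0+\rho_*$, so

$$
D(\rho_*)\le\int\frac{d\omega}{2\pi}\,\frac{1-e^{-2|\omega|\rho_*}}{|\omega|}\,\|\tilde G\|^2\le W[G]. \tag{S3}
$$

The last step uses $1-e^{-x}\le\min(1,x)$.

For $\rho\ge\tau/2$, Eq. (S2) places $V_{\rm diam}$ within

$$
\delta_0=\int\|\partial_tR(t,y_0)-G(t)\|_1\,dt
$$

of the unitary $V(\tau)$ of Sec. I. Poisson smoothing converges in $L^1$, so $\delta_0\to0$ as $y_0\to0$. Take $y_0$ small enough that $\ell_0=\ell-\delta_0>0$.

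The arc is handled by the classical length–area argument [14]. Using $\|X\|_1\le\sqrt d\,\|X\|$ and Cauchy–Schwarz,

$$
\mathrm{dist}(V_{\rm arc},1)\le\sqrt d\int_{\rm arc}\|dR\|\le\sqrt{\pi d\,\rho\,D'(\rho)} .
$$

Equation (S1), Lemma 1 and the triangle inequality now give

$$
f(\rho)\equiv\ell_0-D(\rho)\le\sqrt{\pi d\,\rho\,D'(\rho)},\qquad \tau/2\le\rho\le\rho_* .
$$

If $f(\rho_*)>0$, then $f$ is positive on the whole interval, and $(1/f)'=D'/f^2\ge1/(\pi d\rho)$. Since $\ln(2\rho_*/\tau)=\Lambda$ and $f(\tau/2)\le\ell_0$, integration yields $1/f(\rho_*)\ge1/\ell_0+\Lambda/(\pi d)$. Equivalently,

$$
D(\rho_*)\ge\frac{\ell_0^2\Lambda}{\ell_0\Lambda+\pi d}.
$$

This inequality is immediate if $f(\rho_*)\le0$. Combining it with Eqs. (S3) and (5), and letting $y_0\to0$, proves Eq. (4). Pure $1/f$ noise dominates Eq. (2) for every cutoff, so letting $\omega_{\rm ir}\to0$ proves the second statement. ∎

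## III. Evaluation of $\ell$ for two qubits

We use the magic basis [16]. In it, $\mathrm{SU}(2)\otimes\mathrm{SU}(2)$ becomes $\mathrm{SO}(4)$. Each $\sigma_1^k\sigma_2^k$ is diagonal with two entries $+1$ and two entries $-1$, and these three matrices span the traceless diagonal matrices.

The eigenvalues of $\Phi(c)=\sum_kc_k\sigma_1^k\sigma_2^k$ are

$$
c_1+c_2-c_3,\quad c_1-c_2+c_3,\quad-c_1+c_2+c_3,\quad-c_1-c_2-c_3 .
$$

For numbers with zero sum, the sum of absolute values is twice the largest subset sum. Thus, for any real $c$,

$$
\|\Phi(c)\|_1=2\max\Big(2\max_k|c_k|,\ \sum_k|c_k|\Big). \tag{S4}
$$

The path $e^{-it\Phi(c)}$ shows that $\ell(U)\le\|\Phi(c)\|_1$.

For the converse we follow the eigenphase method of Ref. [17]. Take a path $\dot U=-iHU$, with $H$ traceless, from $1$ to a gate locally equivalent to $e^{-i\Phi(c)}$. By approximation we may take $H$ piecewise constant. The unitary $M=U^TU$ is then piecewise analytic. It has continuous, piecewise analytic eigenvalues $e^{-2i\phi_j}$ with $\phi_j(0)=0$, and piecewise analytic orthonormal eigenvectors $|j\rangle$ [18].

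From $M^\dagger\dot M=-2iU^\dagger(\mathrm{Re}\,H)U$ we obtain $\dot\phi_j=\langle j|U^\dagger(\mathrm{Re}\,H)U|j\rangle$. Consequently

$$
\sum_j\dot\phi_j=0,\qquad\sum_j|\dot\phi_j|\le\|\mathrm{Re}\,H\|_1\le\|H\|_1 .
$$

The path therefore has length at least $\sum_j|\phi_j|$, evaluated at its end.

At the end, $M$ has the spectrum of $\pm e^{-2i\Phi(c)}$. After relabeling, $\mathrm{diag}(\phi_j)=\Phi(c)+\pi\,\mathrm{diag}(x_j)$, where the $x_j$ sum to zero and are all integers or all half-odd integers. Write this matrix as $\Phi(c')$. Taking the trace with $\sigma_1^k\sigma_2^k$ gives $c_k'-c_k=\pi(x_i+x_j)/2$ for some pair $i,j$, which is a multiple of $\pi/2$.

Because $|c_k|\le\pi/4$, we have $|c_k'|\ge|c_k|$. Equation (S4) is monotone in each $|c_k|$, and hence

$$
\ell(U)=\|\Phi(c)\|_1=2\max(2c_1,\ c_1+c_2+|c_3|). \tag{S5}
$$

With Theorem 1, this proves the lower bound in Theorem 2. The case $C_{JJ}=0$ of that bound is trivial.

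## IV. Construction of asymptotically optimal error curves

From here on $\omega_{\rm ir}=0$. We first work with auxiliary Hamiltonians that act on one real plane of the magic basis at a time and carry the multiplicative noise $B_J$. Section V realizes them with exchange pulses.

### A. Protocols from paths on a sphere

Let $\boldsymbol\Sigma=(X,Y,Z)$ be the Pauli matrices on the plane of two magic basis vectors. Rotations about $Y$ are real, so they are local gates. The auxiliary Hamiltonians $h(t)$ are real combinations of $X$ and $Z$.

Take any path $\mathbf n(t)$ on the unit sphere, rotated rigidly so that it starts at $\hat{\mathbf y}$. Define

$$
\dot{\mathbf r}=\mathbf n\times\dot{\mathbf n},\qquad G=-\tfrac12\dot{\mathbf r}\cdot\boldsymbol\Sigma,\qquad\dot U=-iUG .
$$

The Bloch vector of $U^\dagger YU$ obeys $\dot{\mathbf m}=\dot{\mathbf r}\times\mathbf m$. So does $\mathbf n$, and therefore $\mathbf m=\mathbf n$. Since $\dot{\mathbf r}\perp\mathbf n$, the Hamiltonian $h=UGU^\dagger$ has no $Y$ component and is admissible.

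By the Euler decomposition, the final gate equals $e^{-i\vartheta Z/2}$ up to $Y$ rotations, where $\vartheta$ is the angle between the endpoints of $\mathbf n$. If $\mathbf r$ closes, then

$$
W[G]=\frac12\int\frac{d\omega}{2\pi}\,|\omega|\,|\tilde{\mathbf r}(\omega)|^2 . \tag{S6}
$$

This is half the Dirichlet energy of the harmonic extension of $\mathbf r$. By Dirichlet's principle, half the energy of any other extension is an upper bound on $W$.

**Lemma 2.** *For every $\delta>0$ there are protocols of finite duration and bounded amplitude with closed error curve, arbitrarily small $\vartheta>0$, and $W\le(1+\delta)\vartheta$.*

We prove this in the next two subsections. The path runs back and forth near the equator, and its error curve bounds a thin twisted strip.

### B. A closed error curve

Write $\mathbf n(s,z)=(\cos z\cos s,\ \cos z\sin s,\ \sin z)$ for the point of longitude $s$ and latitude $z$. Identify horizontal vectors with complex numbers. On the path $\mathbf n(s,\epsilon z(s))$, the vertical part of $\mathbf n\times\mathbf n'$ is $1+O(\epsilon^2)$. Its horizontal part is

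$$
-\epsilon\,(z+iz')\,e^{is}+O(\epsilon^2). \tag{S7}
$$

Fix $L\ge3$ and put $\beta=3/(L^2-6)$. For $0\le s\le L$ and $x=L-s$, define

$$
p=\cosh x-1+\beta x^2,\qquad q=-\frac\beta6\,x(L^2-x^2).
$$

Extend $p$ as an even function and $q$ as an odd function of $s$. Both are continuous on $[-L,L]$, and $p$, $p'$ and $q$ vanish at $\pm L$. Direct differentiation gives $2q'=p''-p$ for $s\ne0$. It follows that

$$
z=q-p',\qquad\xi=(p+iq)e^{is}
$$

satisfy $\xi'=-(z+iz')e^{is}$ for $s\ne0$. The function $\xi$ is continuous, and $z$ and $\xi$ vanish at $\pm L$.

The latitude $z$ jumps at $s=0$ by

$$
\vartheta_1=2(\sinh L+2\beta L)=\int_{-L}^Lp\,ds .
$$

Put $w=|\xi|+1$. Since $p\ge0$ and $\int_{-L}^L|q|\,ds=\beta L^4/12$,

$$
\frac1{\vartheta_1}\int_{-L}^Lw\,ds\le1+\frac{\beta L^4/12+2L}{\vartheta_1}\ \longrightarrow\ 1\qquad(L\to\infty). \tag{S8}
$$

Our path consists of three branches, traversed in this order:

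1. $\mathbf n_-(s)=\mathbf n(s,\epsilon z)$, with $s$ going from $0^-$ to $-L$.
2. The equator $\mathbf n(s,0)$, with $s$ going from $-L$ to $L$.
3. $\mathbf n_+(s)=\mathbf n\big(s+a_3(L-s),\ \epsilon z+a_1b_1+a_2b_2\big)$, with $s$ going from $L$ to $0^+$.

Here $a\in\mathbb R^3$ is a correction to be chosen. The $b_j(s)$ are narrow smooth bumps at $s=1$ and $s=2$, so the two numbers $\int b_je^{is}ds$ are linearly independent over $\mathbb R$.

On the equator the error curve is $\mathbf r_0(s)=(0,0,s)$. On the other branches it is

$$
\mathbf r_\pm(s)=\mathbf r_0(\pm L)+\int_{\pm L}^s\mathbf n_\pm\times\mathbf n_\pm'\,ds' .
$$

The curve closes when $\mathbf E(\epsilon,a)=\mathbf r_+(0)-\mathbf r_-(0)$ vanishes.

The function $\mathbf E$ is smooth and $\mathbf E(0,0)=0$. By Eq. (S7), both $\mathbf r_\pm-\mathbf r_0$ equal $\epsilon\xi$ to first order at $a=0$, so $\partial_\epsilon\mathbf E(0,0)=0$. At the origin, the derivatives of $\mathbf E$ with respect to $a_1$ and $a_2$ are horizontal and equal to $2\int b_je^{is}ds$. The derivative with respect to $a_3$ is vertical and equal to $L$.

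The Jacobian in $a$ is thus invertible. The implicit function theorem gives $a(\epsilon)=O(\epsilon^2)$ for which the curve closes exactly. The two branches $\mathbf r_\pm$ then join into one continuous function $\mathbf r_1$ on $[-L,L]$. For fixed $L$, and uniformly in $s$,

$$
\mathbf r_1-\mathbf r_0=\epsilon\xi+O(\epsilon^2),\qquad\mathbf r_1'=\hat{\mathbf z}+O(\epsilon),\qquad\vartheta=\epsilon\vartheta_1+O(\epsilon^2). \tag{S9}
$$

### C. Timing

Define an odd nondecreasing function $s(u)$ as follows. It vanishes for $|u|\le1$. For $u>1$ it solves $ds/du=\epsilon w(s)$ until it reaches $L$, and it stays constant afterwards. On the strip $u\in\mathbb R$, $0\le\nu\le1$, put

$$
\mathbf r(u,\nu)=(1-\nu)\,\mathbf r_0(s(u))+\nu\,\mathbf r_1(s(u)).
$$

This function is constant once $|s|=L$, because $\mathbf r_1(\pm L)=\mathbf r_0(\pm L)$. By Eq. (S9) and $|\xi|\le w$, its Dirichlet energy is

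$$
\int_{-L}^L\Big(\epsilon w+\frac{\epsilon|\xi|^2}{w}\Big)ds+O(\epsilon^2)\le2\epsilon\int_{-L}^Lw\,ds+O(\epsilon^2).
$$

The region $|u|\le1$ contributes only to the $O(\epsilon^2)$ term.

The map $t+iy=\tanh[\pi(u+i\nu)/2]$ takes the strip conformally onto the upper half-plane and preserves the energy. On the boundary it prescribes the timing

$$
s=s\Big(\frac1\pi\ln\Big|\frac{1+t}{1-t}\Big|\Big),
$$

with branch 1 used for $t<-1$, branch 2 for $|t|<1$, and branch 3 for $t>1$. The path is at rest near $t=\pm1$ and for $|t|\ge\coth(\pi/2)$. Its speed is therefore bounded and its duration finite.

Equations (S6) and (S9) give

$$
\frac W\vartheta\le\frac1{\vartheta_1}\int_{-L}^Lw\,ds+O(\epsilon).
$$

By Eq. (S8), choosing $L$ large and then $\epsilon$ small proves Lemma 2. ∎

### D. Arbitrary gates

Costs of closed error curves add when the protocols are well separated in time. Indeed, earlier gates only conjugate a later $G$ by a fixed unitary. The cross term between two protocols separated by a delay $T$ is the Fourier transform at $T$ of the integrable function $\mathrm{Tr}[\tilde G^\dagger\tilde G']/|\omega|$. It tends to zero by the Riemann–Lebesgue lemma.

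To implement $e^{-i\Theta Z/2}$ exactly, use $m=\lceil\Theta/\vartheta\rceil\ge2$ copies of the protocol of Lemma 2. Align the first $m-2$ copies by $Y$ rotations. Between the last two, insert a $Y$ rotation by an adjustable angle. As that angle goes from $0$ to $\pi$, their combined Euler angle passes continuously from $2\vartheta$ to $0$, so it can supply the remainder $\Theta-(m-2)\vartheta$. The total cost can be brought arbitrarily close to a value at most $(1+\delta)(\Theta+\vartheta)$.

Finally, pair the positive diagonal entries of $\Phi(c)$ with the negative ones, splitting entries where necessary. This writes

$$
\Phi(c)=\sum_j\frac{\Theta_j}2Z_j,\qquad\Theta_j>0,\qquad\sum_j\Theta_j=\|\Phi(c)\|_1 ,
$$

where each $Z_j$ is the difference of two basis projectors. The $Z_j$ commute. Concatenating their protocols and adding local gates implements $U$ exactly. By Eq. (S5), the resulting auxiliary protocol has a closed error curve and a cost $W$ arbitrarily close to $\ell(U)$.

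## V. Implementation in spin-qubit systems

The anisotropic exchange is a local rotation of the isotropic one. In the magic basis it therefore reads $\hat A_J=J(\tfrac14-v_0v_0^T)$ for a real unit vector $v_0$. Write the propagator as $k(t)U(t)$, where $k\in\mathrm{SO}(4)$ is generated by the local controls. Then $U$ evolves under $J(\tfrac14-vv^T)$ with $v=k^Tv_0$. Local control can make $v(t)$ follow any piecewise smooth path of real unit vectors.

**Exchange channel.** The auxiliary Hamiltonian has the form $h=\frac\Omega2(v_1v_1^T-v_2v_2^T)$, where $\Omega\ge0$ and the orthonormal pair $v_1,v_2$ rotates in the active plane. Let $P$ project on that plane, let $Q=1-P$, and let $v_3,v_4$ be a fixed real orthonormal basis of the range of $Q$.

The cost $W$ is invariant under rescaling time, so we can slow the auxiliary protocol until $\Omega\le J/2$. Divide its duration $\tau$ into cells of length at most $\tau/n$, each involving one plane and containing no local gate of the auxiliary protocol. In a cell with area $\lambda=\int\Omega\,dt$, do the following:

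1. Switch on the exchange for a time $\lambda/J$, with $v$ following $v_2$ as a function of accumulated area.
2. Switch it on for a time $\lambda/(2J)$ with $v=v_3$, and for the same time with $v=v_4$.
3. Leave it off for the rest of the cell.

These steps fit because $2\lambda/J$ does not exceed the cell length. In step 1 the Hamiltonian is

$$
\frac J2\big(v_1v_1^T-v_2v_2^T\big)+\frac J4(Q-P).
$$

The Hamiltonians of step 2 integrate to $\frac\lambda4(P-Q)$. They and the term $Q-P$ commute with the whole evolution in the cell, so their contributions cancel both in the propagator and in $\int G_J\,dt$.

At every cell boundary, the propagator and the error curve thus coincide exactly with the auxiliary ones. The difference $\Delta R$ of the two error curves vanishes there, and its derivative $\Delta G$ is bounded independently of $n$. Hence $\sup\|\Delta R\|=O(1/n)$, and Cauchy–Schwarz gives

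$$
W[\Delta G]=\int\frac{d\omega}{2\pi}|\omega|\,\|\widetilde{\Delta R}\|^2\le\Big(\int\|\Delta R\|^2dt\int\|\Delta G\|^2dt\Big)^{1/2}=O(1/n). \tag{S10}
$$

**Frequency channels.** The local gate $\Pi=\sigma_1^y\sigma_2^y$ commutes with $\hat A_J$ for every $\theta$ and anticommutes with both $\sigma_i^z$. Replacing $k$ by $\Pi k$ on a set of times leaves $U$ and $G_J$ unchanged. It reverses the signs of $G_1$ and $G_2$ on that set.

The Hobby–Rice theorem [19] states that, for any $m$ integrable real functions on an interval, some $\pm1$-valued function with at most $m$ sign changes is orthogonal to all of them. Apply it in each cell to the 30 real components of $G_1$ and $G_2$. Both local error curves then return exactly to zero at every cell boundary. The estimate (S10) gives $W[G_1],W[G_2]=O(1/n)$.

Since $\sqrt W$ is a Hilbert-space norm, all cross terms in Eq. (3) also vanish as $n\to\infty$. For every $C$, the infidelity therefore converges to $C_{JJ}/5$ times the cost of the auxiliary protocol. A final local gate removes $k$, so each protocol implements the target exactly. Together with Secs. III and IV, this proves Theorem 2. ∎

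## VI. Infidelity of the three-pulse sequence

In the notation of Sec. IV A, SCROFULOUS [5] consists of three great-circle arcs of lengths $\alpha,\pi,\alpha$. The middle arc joins antipodal points $\pm\mathbf m$, so the unit normals $\mathbf e_1,\mathbf e_2,\mathbf e_3$ of the arcs are all perpendicular to $\mathbf m$. The error curve has sides $\alpha\mathbf e_1$, $\pi\mathbf e_2$ and $\alpha\mathbf e_3$. It closes into a triangle when $\mathbf e_1$ and $\mathbf e_3$ are mirror images about $\mathbf e_2$ and

$$
\mathbf e_1\cdot\mathbf e_2=\mathbf e_3\cdot\mathbf e_2=-\chi,\qquad\chi=\frac\pi{2\alpha}.
$$

The endpoints of the path are $\cos\alpha\,\mathbf m-\sin\alpha\,\mathbf e_1\times\mathbf m$ and $-\cos\alpha\,\mathbf m-\sin\alpha\,\mathbf e_3\times\mathbf m$. Using $\mathbf e_1\cdot\mathbf e_3=2\chi^2-1$, their angle obeys $\cos(\vartheta/2)=\chi\sin\alpha$. For $\vartheta=\pi/2$ this gives $\alpha\simeq2.010$ and $\chi\simeq0.781$.

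**Constant amplitude.** At unit speed, let the velocity $\dot{\mathbf r}$ jump by $\boldsymbol\Delta_j$ at the times $t_j=0,\ \alpha,\ \alpha+\pi,\ 2\alpha+\pi$. The jumps are $\mathbf e_1$, $\mathbf e_2-\mathbf e_1$, $\mathbf e_3-\mathbf e_2$ and $-\mathbf e_3$. Evaluating Eq. (S6) gives

$$
W=\frac1{2\pi}\sum_{j<k}\boldsymbol\Delta_j\cdot\boldsymbol\Delta_k\,(t_k-t_j)^2\ln(t_k-t_j)\simeq3.72\simeq2.37\,\vartheta .
$$

**Conformal timing.** The base angles of the triangle are $\pi b$, with $b=\arccos(\chi)/\pi\simeq0.215$. Its Schwarz–Christoffel map traverses the sides at speed proportional to $|t^2-1|^{b-1}$, with the $\pi$ pulse occupying $|t|<1$. A conformal map is harmonic, and its Dirichlet energy is twice the area of its image. Thus

$$
W=\frac\pi2\sqrt{\alpha^2-\frac{\pi^2}4}\simeq1.255\,\vartheta .
$$

This value is approached by bounded pulses of finite duration. Near each corner use the coordinate $x=t\mp1$ or $x=1/t$. The curve leaves the corner as $|x|^\gamma$, with $\gamma=b$ or $1-2b$. On $|x|<x_0$, let it wait at the corner for $|x|<x_0/2$ and move uniformly in $x$ on the remainder. The change in $\mathbf r$ is $x_0^\gamma$ times a rescaled function of uniformly bounded Dirichlet energy. That energy is invariant under scaling and inversion, so $\sqrt W$ changes by $O(x_0^\gamma)$.

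The generators $\Phi(c)$ of $\sqrt{\mathrm{iSWAP}}$, CZ and SWAP split into one, two and three terms with $\Theta_j=\pi/2$, respectively. Sections IV D and V then give protocols for all three gates whose infidelities approach $1.255$ times the floor.
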